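\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\bar}{\overline}
\newcommand{\C}{\mathbb C}
\newcommand{\cal}{\mathcal}

\begin{document}

\title{Positivity of Kronecker coefficients for one hook shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ikenmeyer, Mulmuley, and Walter proved that it is NP-hard to decide whether a Kronecker coefficient $g_{\lambda\mu\nu}$ is positive, and they conjectured that the problem is in P when $\mu$ is a hook. We prove that in this case it can be solved in randomized polynomial time, with $\lambda$ and $\nu$ arbitrary. The proof expresses $g_{\lambda\mu\nu}$ as a sum of intersection numbers of Schubert varieties, and then tests all of these for positivity at once using $n$ explicit determinants of size $n-1$.
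\end{abstract}
\maketitle

\section{Introduction}

For partitions $\lambda$, $\mu$, $\nu$ of $n$, the \emph{Kronecker coefficient} $g_{\lambda\mu\nu}$ counts the copies of the irreducible $S_n$-module $V_\nu$ in $V_\lambda\otimes V_\mu$. One would like to know both what these numbers count and when they are nonzero. Both questions have good answers for Littlewood-Richardson coefficients, where the saturation theorem \cite{KT} reduces positivity to linear programming \cite{DM,MNS}. No such test can be expected for all Kronecker coefficients: Ikenmeyer, Mulmuley, and Walter \cite{IMW} showed that deciding $g_{\lambda\mu\nu}>0$ is NP-hard.

With $\lambda$ and $\nu$ unrestricted, a combinatorial rule is known when $\mu$ is a hook, by work of Blasiak \cite{Blasiak} and Liu \cite{Liu} (see also \cite{BL}), and when $\mu$ has two rows, by recent work of Lauda and Panova \cite{LP}. Such a rule places positivity in NP (see \cite{PP}), but it does not tell us efficiently whether there is anything to count. It was conjectured in \cite{IMW} that for hooks this can be decided in polynomial time. There are two obstacles. First, the Littlewood-Richardson expansion of the problem has exponentially many terms, each involving both a shape and its conjugate. Second, that expansion only computes the sum of two consecutive hook coefficients, and positivity of these sums does not determine positivity of the summands. For instance, if $\lambda=\nu=(3,3,3)$, then the hook $(9-d,1^d)$ occurs exactly for $d=0,3,5,8$, so both sums involving $d=4$ are positive although that coefficient vanishes.

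We overcome both obstacles. We first give a new rule for one hook shape, in which the Kronecker coefficient itself is a sum of nonnegative intersection numbers. We then show that it is positive if and only if a prescribed power of a variable $y$ appears in one of $n$ explicit determinants. As a result, positivity for one hook shape lies in RP, even when the parts of $\lambda$ and $\nu$ are written in binary. Our algorithm does use randomness, so it proves the conjecture of \cite{IMW} as stated only under the standard hypothesis $\mathrm P=\mathrm{RP}$. Unconditionally, it shows that the problem is not NP-hard unless $\mathrm{NP}=\mathrm{RP}$. We do not obtain results for shapes other than hooks.

Testing a single Schubert intersection number by tangent spaces is a method of Belkale \cite{Belkale} and Purbhoo \cite{Purbhoo}, which Pak and Robichaux \cite{PR} turned into a randomized algorithm. Our determinants are relatives of the determinantal semi-invariants of quivers \cite{DW}, and the idea of separating two hooks by changing the color of one box comes from \cite{Blasiak,Liu}.

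Section 2 collects the facts we need from Schubert calculus. Section 3 contains the main lemma (Lemma~\ref{lemma-main}), a positivity criterion for products of flagged skew Schur polynomials. Section 4 gives the rule (Theorem~\ref{thm-rule}), and Section 5 derives the determinantal criterion (Theorem~\ref{thm-det}) and the algorithm (Theorem~\ref{thm-main}).

\section{Preliminaries}
This section fixes notation and recalls some standard facts. General references are \cite{Fulton,Macdonald}. All varieties are over $\C$.

\subsection{Young diagrams}
We identify a partition with its Young diagram and write $(p,q)$ for the box in row $p$ and column $q$. The conjugate of $\beta$ is $\beta'$. A \emph{corner} of $\beta$ is a box whose removal leaves a partition. A skew shape is a \emph{horizontal strip} if it has at most one box in each column, and a \emph{vertical strip} if it has at most one box in each row.

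Throughout, $\lambda$ is a partition of $n\geq 1$ with $k$ nonzero parts and largest part $m$. We write $\lambda^-$ for the set of boxes of $\lambda$ other than $(1,m)$. This set need not be a Young diagram.

Let $x=(x_1,\dots,x_k)$ and $\hat x=(x_1,\dots,x_{k-1})$. For a polynomial $f(x)$, define
\[
\chi(f)=[x_1^{\lambda_k}x_2^{\lambda_{k-1}}\cdots x_k^{\lambda_1}]\; f(x)\prod_{i<j}\Bigl(1-\frac{x_i}{x_j}\Bigr).
\]
If $f$ is symmetric, then $\chi(f)$ is the coefficient of $s_\lambda(x)$ in $f$. If $f$ does not involve $x_k$, then $\chi(f)=0$, because the product contains no positive power of $x_k$.

\subsection{Schubert varieties}\label{sec-schubert}
Let $\cal F$ be the variety of flags $E_1\subset\dots\subset E_h$ with $\dim E_i=i$ in a vector space $E$. Let $z_i=c_1((E_i/E_{i-1})^*)$. A permutation $w$ of $\{1,\dots,h\}$ determines a Schubert variety $\Omega_w\subseteq\cal F$ of codimension $\ell(w)$, with open cell $\Omega_w^\circ$. We use the following two facts.

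First, the class of $\Omega_w$ is the Schubert polynomial $\mathfrak S_w(z)$. By \cite{BJS,FS},
\begin{equation}\label{eq-bjs}
\mathfrak S_w(z)=\sum z_1^{\ell(w_1)}z_2^{\ell(w_2)}\cdots.
\end{equation}
The sum is over factorizations $w=w_1w_2\cdots$ with $\ell(w)=\sum\ell(w_i)$ in which each $w_i$ is a possibly empty product $\sigma_{j_1}\cdots\sigma_{j_t}$ of simple transpositions with $j_1>\dots>j_t\geq i$.

Second, fix a basis $\epsilon_1,\epsilon_2,\dots$ of $E$, and let $P\subseteq GL(E)$ be the stabilizer of the flag $E_i=\langle\epsilon_1,\dots,\epsilon_i\rangle$. The tangent space at this flag is a quotient of $\operatorname{End}(E)$. For $e\in E_i$ and $\xi\in E_i^\perp$, we write $e\otimes\xi$ for the cotangent vector $\phi\mapsto\xi(\phi e)$. The conormal spaces of the translates of $\Omega_w^\circ$ passing through this flag are exactly the spaces
\begin{equation}\label{eq-conormal}
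\operatorname{span}\{\,g\epsilon_i\otimes\epsilon_j^*g^{-1} : i<j,\ w(i)>w(j)\,\},\qquad g\in P.
\end{equation}
Indeed, $\Omega_w^\circ$ is a Borel orbit, and \eqref{eq-conormal} with $g=1$ describes its conormal space at its torus fixed point in a suitably ordered basis.

\subsection{Transversality}
Let $Z$ be a smooth irreducible projective variety. For $i=1,2$, let $f_i\colon Z\to\cal F_i$ be a morphism to a flag variety and $\Omega_i\subseteq\cal F_i$ a Schubert variety. Suppose that the two codimensions add up to $\dim Z$. Call a point $S\in Z$ \emph{good} if there are translates of the open cells $\Omega_i^\circ$ through the points $f_i(S)$ whose conormal spaces, pulled back to $Z$, together span $T_S^*Z$. The following is a form of the criterion in \cite{Belkale,Purbhoo}.

\begin{prop}\label{prop-kleiman}
The number $I=\int_Zf_1^*[\Omega_1]\,f_2^*[\Omega_2]$ is nonnegative. If $I>0$, then the good points contain a dense open subset of $Z$. If $I=0$, then there are no good points.
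\end{prop}
\begin{proof}
Let $G_i$ be the general linear group acting on $\cal F_i$, and let $Y$ be the set of triples $(S,g_1,g_2)$ with $f_i(S)\in g_i\Omega_i^\circ$ for $i=1,2$. This is a bundle over $Z$ with smooth irreducible fibers, and $\dim Y=\dim(G_1\times G_2)$. The projection $\pi\colon Y\to G_1\times G_2$ is \'etale at a point exactly when the two pulled back conormal spaces span $T_S^*Z$. By Kleiman's theorem \cite{Kleiman}, a general fiber of $\pi$ consists of $I$ points. Hence $I\geq0$, and $I>0$ if and only if $\pi$ is dominant, that is, \'etale somewhere. The \'etale locus is open, and so is its image in $Z$.
\end{proof}

\section{Flagged shapes}

In this section we realize $f\mapsto\chi(x_kf)$ as integration over a smooth variety, and we decide when it is positive on a product of two flagged skew Schur polynomials.

\subsection{A tower of projective bundles}
Let $H=\C^{k+m-1}$, with standard basis $e_1,e_2,\dots$ and standard flag $F_j=\langle e_1,\dots,e_j\rangle$. Put $d_i=i+\lambda_{k+1-i}$ for $i<k$, and put $d_k=k+m-1$. Then $d_1<\dots<d_{k-1}\leq d_k$. Define
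\[
Z=\{S_1\subset\dots\subset S_k\subseteq H : \dim S_i=i,\ S_i\subseteq F_{d_i}\}.
\]
This is a tower of the projective bundles $\mathbb P(F_{d_i}/S_{i-1})$, so it is smooth and irreducible of dimension $\sum(d_i-i)=n-1$.

Identify $x_i$ with $c_1((S_i/S_{i-1})^*)$. The total Segre class of $F_{d_j}/S_{j-1}$ is $c(S_{j-1})=\prod_{i<j}(1-x_i)$. Thus pushing forward along the $j$th bundle multiplies by $\prod_{i<j}(1-x_i/x_j)$ and extracts the coefficient of $x_j^{d_j-j}$. It follows that
\begin{equation}\label{eq-integral}
\int_Zf(x)=\chi(x_kf)
\end{equation}
for every homogeneous polynomial $f$ of degree $n-1$.

We now rename the basis of $H$. For $2\leq i\leq k$, let $u_i=e_{d_{k+1-i}}$. Let $v_1,\dots,v_m$ be the remaining basis vectors in increasing order, and set $u_1=v_m$. Then $v_j$ strictly precedes $u_i$ if and only if $(i,j)\in\lambda^-$. Let $S^\circ\in Z$ be the flag with $S^\circ_i=\langle u_k,u_{k-1},\dots,u_{k+1-i}\rangle$.

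For $(i,j)\in\lambda^-$, let $\phi_{ij}$ be the endomorphism that sends $u_i$ to $v_j$ and kills the other basis vectors. These $n-1$ endomorphisms are upper triangular, and they are linearly independent modulo the Lie algebra of the stabilizer of $S^\circ$. Since the upper triangular group acts on $Z$, we conclude that the orbit of $S^\circ$ is open and that the $\phi_{ij}$ form a basis of the tangent space at $S^\circ$. We use this basis to identify $T^*_{S^\circ}Z$ with $\C^{\lambda^-}$.

\subsection{Frames}
For $a\in\C^k$ and $b\in\C^m$, let $a\otimes b\in\C^{\lambda^-}$ be the vector with entry $a_ib_j$ in position $(i,j)$.

\begin{defn}
A \emph{flagged shape} $\theta=(\kappa/\tau,r)$ is a skew shape together with a positive integer $r$.
\begin{itemize}
\item Its \emph{flagged Schur polynomial} is
\[
s_\theta(x)=\sum_\rho x_k^{|\rho/\tau|}\,s_{\kappa/\rho}(\hat x),
\]
summed over $\tau\subseteq\rho\subseteq\kappa$ such that $\rho/\tau$ is a horizontal strip in the first $r$ rows.
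\item A \emph{frame} for $\theta$ is a choice of vectors $a^p\in\C^k$ and $b^q\in\C^m$, for $p,q\geq1$, such that $a^p_1=0$ for $p>r$ and $b^q_m=0$ for $q>\tau_r$.
\item The \emph{vectors of the frame} are the $a^p\otimes b^q$ for $(p,q)\in\kappa/\tau$.
\end{itemize}
\end{defn}

For example, let $\kappa/\tau=(1,1)/(1)$. If $r=2$, then $s_\theta=x_1+\dots+x_k$ and the vector of a frame is any $a\otimes b$ with $b_m=0$. If $r=1$, then $s_\theta=x_1+\dots+x_{k-1}$ and the vector is any $a\otimes b$ with $a_1=0$.

\begin{lemma}\label{lemma-main}
Let $\theta_1$ and $\theta_2$ be flagged shapes with $n-1$ boxes in total. Then $\chi(x_ks_{\theta_1}s_{\theta_2})\geq0$. The inequality is strict if and only if $\theta_1$ and $\theta_2$ have frames whose vectors together form a basis of $\C^{\lambda^-}$.
\end{lemma}
\begin{proof}
For any flagged shape $\theta=(\kappa/\tau,r)$, we will construct a flag variety $\cal F$, a permutation $w$ with $\ell(w)=|\kappa/\tau|$, and a morphism $f\colon Z\to\cal F$ with the following properties. The morphism is the restriction of a $GL(H)$-equivariant map, and
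\begin{enumerate}[(a)]
\item $f^*[\Omega_w]=s_\theta(x)$;
\item the pullbacks to $T^*_{S^\circ}Z$ of the conormal spaces of the translates of $\Omega^\circ_w$ through $f(S^\circ)$ are exactly the spans of the vectors of the frames with $a^r_1\neq0$.
\end{enumerate}
This suffices. By \eqref{eq-integral} and (a), the number in question is the number $I$ of Proposition~\ref{prop-kleiman}. By equivariance, either all points in the open orbit of $S^\circ$ are good or none are, so $I>0$ if and only if $S^\circ$ is good. The lemma then follows from (b), since being a basis is an open condition on the frames.

Choose an $L\times M$ rectangle containing $\kappa$ with $L\geq r$, and let $h=k-1+L+M$. Number the steps of the boundary path of $\tau$ in this rectangle by $k,k+1,\dots,h$, from southwest to northeast. The steps in row $p$ and in column $q$ receive the numbers
\[
R(p)=k+L-p+\tau_p,\qquad C(q)=k-1+L+q-\tau'_q,
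\]
and $R(p)<C(q)$ if and only if $q>\tau_p$. Let $w$ fix $1,\dots,k-1$ and send $R(p)$ and $C(q)$ to the corresponding numbers for the boundary path of $\kappa$. The inversions of $w$ are then the pairs $(R(p),C(q))$ with $(p,q)\in\kappa/\tau$.

Let $E=H\oplus U$, where $U$ has a basis of vectors $\epsilon_i$ for $k\leq i\leq h$, $i\neq R(r)$. Complete it to a basis of $E$ by setting
\[
\epsilon_i=u_{k+1-i}\quad(i<k),\qquad \epsilon_{R(r)}=u_1,\qquad \epsilon_{h+j}=v_j\quad(j<m).
\]
Let $U_i$ be the span of those $\epsilon_j\in U$ with $j\leq i$. Define $f(S)$ to be the flag in $E$ given by
\[
E_i=\begin{cases}S_i&\text{if } i<k,\\ S_{k-1}\oplus U_i&\text{if } k\leq i<R(r),\\ S_k\oplus U_i&\text{if } R(r)\leq i\leq h.\end{cases}
\]
Then $f(S^\circ)$ is the coordinate flag. Also $f^*z_i=x_i$ for $i<k$ and $f^*z_{R(r)}=x_k$, while all other $z_i$ pull back to zero.

To prove (a), read a reduced word for $w$ from right to left. Each letter exchanges a row step with the column step following it. Hence reduced words correspond to the ways of growing $\tau$ into $\kappa$ one box at a time, where the box $(p,q)$ is added by $\sigma_j$ with $j=k-1+L+q-p$. A decreasing factor in \eqref{eq-bjs} adds boxes in strictly increasing order of $q-p$, which means that it adds a horizontal strip.

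After pulling back, the only factors that can be nontrivial are $w_1,\dots,w_{k-1}$ and $w_{R(r)}$. The factor $w_{R(r)}$ acts first, and it may only add boxes with $q-p>\tau_r-r$. A box of a horizontal strip $\rho/\tau$ satisfies this inequality if and only if $p\leq r$. The other $k-1$ strips are unrestricted because $j\geq k$ always, so together they contribute $s_{\kappa/\rho}(\hat x)$. This proves (a).

To prove (b), note that the pullback of $e\otimes\xi$ is $a\otimes b$, where $a_i$ is the coefficient of $u_i$ in $e$ and $b_j=\xi(v_j)$. Given $g\in P$, define $a^p$ and $b^q$ in this way from $e=g\epsilon_{R(p)}$ and $\xi=\epsilon_{C(q)}^*g^{-1}$. If $p>r$, then $R(p)<R(r)$, so $a^p_1=0$. If $q>\tau_r$, then $C(q)>R(r)$, so $\xi$ kills $u_1=v_m$ and $b^q_m=0$. Moreover $a^r_1\neq0$ because $g$ is invertible. By \eqref{eq-conormal}, every pulled back conormal space therefore has the stated form.

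Conversely, take a frame with $a^r_1\neq0$. View $a^p$ as the vector $\sum_ia^p_iu_i\in H$. View $b^q$ as the functional on $E$ that sends $v_j$ to $b^q_j$ and kills $U$ and $u_2,\dots,u_k$. Let $g_1$ send $\epsilon_{R(r)}$ to $a^r$, send $\epsilon_{R(p)}$ to $\epsilon_{R(p)}+a^p$ for $p\neq r$, and fix the other basis vectors. Let $g_2$ be given by
\[
g_2^{\pm1}(e)=e\mp\sum_{q=1}^Mb^q(e)\,\epsilon_{C(q)}.
\]
The vanishing conditions on a frame ensure that $g_1$ and $g_2$ are upper triangular, so $g=g_2g_1\in P$. Since $g_2$ does not change $H$-components, the $H$-component of $g\epsilon_{R(p)}$ is $a^p$. Since $g_1$ acts trivially on $E/H$, we have $\epsilon_{C(q)}^*g^{-1}=\epsilon_{C(q)}^*g_2^{-1}=\epsilon^*_{C(q)}+b^q$. Thus $g$ gives rise to the chosen frame, which proves (b).
\end{proof}

\begin{rmk}
It is essential that only one factor of $x_k$ appears in Lemma~\ref{lemma-main}. For instance, $\chi(x_2^2)=-1$ when $\lambda=(1,1)$. Geometrically, one factor of $x_k$ lowers $d_k$ by one, and a second could destroy the inequality $d_{k-1}\leq d_k$. This is why the argument of the next section does not extend directly to shapes with two or more diagonal boxes.
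\end{rmk}

\section{Kronecker coefficients}

Fix a partition $\nu$ of $n$ with $L$ nonzero parts and largest part $M$. Write $\mu(d)=(n-d,1^d)$ for $0\leq d\leq n-1$. We start from the usual expression for the sum of two hook coefficients (see \cite[Proposition 3.1]{Blasiak} or \cite[Proposition 4.1]{Liu}).

\begin{prop}\label{prop-sum}
We have
\[
(1+y)\sum_{d=0}^{n-1}g_{\lambda\mu(d)\nu}\,y^d=\sum_{\beta\subseteq\nu}y^{|\nu/\beta|}\,\langle s_\lambda,\,s_\beta\,s_{\nu'/\beta'}\rangle.
\]
\end{prop}
\begin{proof}
By the Pieri rule, $h_{n-d}e_d=s_{\mu(d)}+s_{\mu(d-1)}$, where terms out of range are omitted. By Littlewood's formula for the internal product,
\[
(h_{n-d}e_d)*s_\nu=\sum_{\beta\vdash n-d}(h_{n-d}*s_\beta)(e_d*s_{\nu/\beta})=\sum_{\beta\vdash n-d}s_\beta\,s_{\nu'/\beta'}.
\]
Now take the coefficient of $s_\lambda$.
\end{proof}

Let $\beta\subseteq\nu$ be a partition with a corner $c=(p_0,q_0)$. We attach to this pair two flagged shapes with $n-1$ boxes in total.
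\begin{itemize}
\item The shape $\theta_1$ is $\beta\setminus c$ rotated by $180^\circ$ inside the $L\times M$ rectangle, with $r=L+1-p_0$. Undoing the rotation gives
\[
s_{\theta_1}=\sum_\alpha s_\alpha(\hat x)\,x_k^{|\beta/\alpha|-1},
\]
summed over $\alpha$ such that $(\beta\setminus c)/\alpha$ is a horizontal strip with no box above row $p_0$.
\item The shape $\theta_2$ is $\nu'/\beta'$, with $r=q_0$. Since $c$ is a corner, a vertical strip added to $\beta$ lies in the first $q_0$ columns if and only if it lies strictly below row $p_0$. Hence
\[
s_{\theta_2}=\sum_\eta x_k^{|\eta/\beta|}\,s_{\nu'/\eta'}(\hat x),
\]
summed over $\eta\subseteq\nu$ such that $\eta/\beta$ is a vertical strip strictly below row $p_0$.
\end{itemize}
Define $I(\beta,c)=\chi(x_ks_{\theta_1}s_{\theta_2})$. By Lemma~\ref{lemma-main} and its proof, this is a nonnegative intersection number.

\begin{thm}\label{thm-rule}
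The Kronecker coefficient $g_{\lambda\mu(d)\nu}$ equals $\sum I(\beta,c)$, where $\beta$ ranges over the partitions of $n-d$ contained in $\nu$ and $c$ ranges over the corners of $\beta$.
\end{thm}
\begin{proof}
Split off the variable $x_k$ from both Schur functions on the right side of Proposition~\ref{prop-sum}. That side becomes
\[
\sum_{\alpha\subseteq\beta\subseteq\eta\subseteq\nu}y^{|\nu/\beta|}\;\chi\bigl(s_\alpha(\hat x)\,x_k^{|\eta/\alpha|}\,s_{\nu'/\eta'}(\hat x)\bigr),
\]
where $\beta/\alpha$ is a horizontal strip and $\eta/\beta$ is a vertical strip. The terms with $\alpha=\eta$ vanish, since their argument does not involve $x_k$.

If $\alpha\neq\eta$, let $c=(p_0,q_0)$ be the last box in the top row of $\eta/\alpha$. We claim that $c$ can always be moved into or out of $\beta$.

If $c\in\beta$, then $\beta_{p_0+1}\leq\alpha_{p_0}<q_0$. So $c$ is a corner of $\beta$, and we may move it to the vertical strip, which has no other box in row $p_0$. If $c\notin\beta$, then $\beta_{p_0}=q_0-1$, and the rows of $\alpha$, $\beta$, and $\eta$ above row $p_0$ agree. So $\beta\cup c$ is a partition, and $(\beta\cup c)/\alpha$ is a horizontal strip.

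These two moves are mutually inverse. They fix $\alpha$ and $\eta$, so they change only the power of $y$. The whole sum is therefore $1+y$ times the sum of the terms with $c\in\beta$. For fixed $\beta$ and $c$, the partitions $\alpha$ and $\eta$ in those terms are exactly the ones appearing in $s_{\theta_1}$ and $s_{\theta_2}$, so the terms add up to $y^{|\nu/\beta|}I(\beta,c)$. Canceling $1+y$ completes the proof.
\end{proof}

\section{Deciding positivity}

The sum in Theorem~\ref{thm-rule} may have exponentially many terms. We now show that all the terms with a given corner are controlled by a single determinant.

\subsection{Determinants}
Fix a box $c=(p_0,q_0)$ of $\nu$. For $1\leq p\leq L$ and $1\leq q\leq M$, let $a^p$ and $\bar a^q$ be vectors of length $k$, and let $b^q$ and $\bar b^p$ be vectors of length $m$. Their entries are independent indeterminates, except that
\begin{equation}\label{eq-zeros}
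a^p_1=0\ \ (p<p_0),\qquad b^q_m=0\ \ (q<q_0),\qquad \bar a^q_1=0\ \ (q>q_0),\qquad \bar b^p_m=0\ \ (p>p_0).
\end{equation}
For every partition $\beta$ with corner $c$, the unbarred vectors are the generic frame for $\theta_1$ (with the rotation undone), and the barred vectors are the generic frame for $\theta_2$. The important point is that the conditions \eqref{eq-zeros} do not depend on $\beta$.

\begin{defn}
Let $D_c(y)$ be the determinant of the $(n-1)\times(n-1)$ matrix with rows indexed by $(i,j)\in\lambda^-$, columns indexed by $(p,q)\in\nu\setminus c$, and entries
\[
\begin{cases}
a^p_i\,b^q_j&\text{if $p\leq p_0$ and $q\leq q_0$},\\
y\,\bar a^q_i\,\bar b^p_j&\text{if $p\geq p_0$ and $q\geq q_0$},\\
a^p_i\,b^q_j+y\,\bar a^q_i\,\bar b^p_j&\text{otherwise}.
\end{cases}
\]
\end{defn}

For example, let $\lambda=\nu=(2,2)$, so that the rows are indexed by $(1,1)$, $(2,1)$, and $(2,2)$. If $c=(2,1)$, then the first row vanishes, and if $c=(1,2)$, then the last row vanishes. If $c=(2,2)$, then
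\[
D_c=\pm\det\begin{pmatrix}0&0&a^2_1b^1_1\\ a^1_2b^1_1&a^1_2b^2_1&a^2_2b^1_1\\ 0&a^1_2b^2_2&0\end{pmatrix}\neq0.
\]
Similarly, $D_{(1,1)}$ is a nonzero multiple of $y^3$. This matches $s_{22}*s_{22}=s_4+s_{22}+s_{1111}$, whose hooks are $\mu(0)$ and $\mu(3)$.

\begin{thm}\label{thm-det}
The Kronecker coefficient $g_{\lambda\mu(d)\nu}$ is positive if and only if, for some box $c$ of $\nu$, the coefficient of $y^d$ in $D_c(y)$ is a nonzero polynomial.
\end{thm}
\begin{proof}
Fix $c$. Call a set $\beta$ of boxes in the $L\times M$ rectangle \emph{admissible} if it contains every box weakly northwest of $c$, including $c$, and no other box weakly southeast of $c$. The admissible partitions are those having $c$ as a corner. Expanding each column gives
\[
D_c(y)=\sum_{\beta}y^{n-|\beta|}D_{c,\beta},
\]
where $\beta$ ranges over the admissible subsets of $\nu$. Here $D_{c,\beta}$ is the determinant with column $a^p\otimes b^q$ for $(p,q)\in\beta\setminus c$ and column $\bar a^q\otimes\bar b^p$ for $(p,q)\in\nu\setminus\beta$.

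When $\beta$ is a partition, Lemma~\ref{lemma-main} says that $D_{c,\beta}\neq0$ if and only if $I(\beta,c)>0$. By Theorem~\ref{thm-rule}, it is therefore enough to show that the coefficient of $y^d$ in $D_c$ is nonzero if and only if $D_{c,\beta}\neq0$ for some admissible \emph{partition} $\beta\subseteq\nu$ of size $n-d$.

The degrees of $D_{c,\beta}$ in the vectors $a^p$ and $b^q$ are the row and column counts of $\beta\setminus c$. No other set of boxes has the same row and column counts as a Young diagram. So if $\beta$ is a partition, then $D_{c,\beta}$ cannot cancel against other terms. This proves one direction.

For the other direction, let $W$ and $\bar W$ be two copies of $\C^L\otimes\C^M$, with bases $w_{pq}$ and $\bar w_{pq}$. For a set $\gamma$ of boxes, write $w_\gamma\in\bigwedge W$ and $\bar w_\gamma\in\bigwedge\bar W$ for the wedge products of the corresponding basis vectors. Let $G\subseteq GL_L\times GL_M$ be the block diagonal subgroup
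\[
G=(GL_{p_0-1}\times GL_1\times GL_{L-p_0})\times(GL_{q_0-1}\times GL_1\times GL_{M-q_0}).
\]
It preserves each of the nine blocks into which the row and column of $c$ cut the rectangle. Let $N\subseteq G$ be the upper unitriangular subgroup.

Any choice of complex vectors satisfying \eqref{eq-zeros} defines a linear map $W\oplus\bar W\to\C^{\lambda^-}$ by
\[
w_{pq}\mapsto a^p\otimes b^q,\qquad \bar w_{pq}\mapsto\bar a^q\otimes\bar b^p.
\]
It thus defines a linear functional on $\bigwedge^{n-1}(W\oplus\bar W)\subseteq\bigwedge W\otimes\bigwedge\bar W$. Let $K$ be the common kernel of all these functionals. The conditions \eqref{eq-zeros} are preserved when $G$ acts on $W$ and on $\bar W$ independently, so $K$ is a $(G\times G)$-submodule.

Suppose that $D_{c,\beta}=0$ for every admissible partition $\beta\subseteq\nu$ of size $n-d$. In other words, $w_{\beta\setminus c}\otimes\bar w_{\nu/\beta}\in K$ for all such $\beta$. Take the wedge product over $(p,q)\in\nu\setminus c$ of the vectors $w_{pq}$, $y\bar w_{pq}$, or $w_{pq}+y\bar w_{pq}$, according to the three cases in the definition of $D_c$. Let $\omega$ be the coefficient of $y^d$ in this product. We must show that $\omega\in K$.

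The case that applies to a box depends only on its block, and $\nu$ is a Young diagram. Hence the span of these $n-1$ vectors is stable under the diagonal action of $N$. Since $N$ is unipotent, it fixes their wedge product for every $y$, and so it fixes $\omega$.

Let $A\subseteq\bigwedge W$ be the span of the $w_{\beta\setminus c}$ for all admissible sets $\beta$, so that $\omega\in A\otimes\bigwedge\bar W$. As a $G$-module, $A$ is a one-dimensional module tensored with
\[
\textstyle\bigwedge(\C^{p_0-1}\otimes\C^{M-q_0})\otimes\bigwedge(\C^{L-p_0}\otimes\C^{q_0-1}).
\]
By the dual Cauchy formula, $A=\bigoplus A_\beta$ over admissible partitions $\beta$, where $A_\beta$ is irreducible with highest weight vector $w_{\beta\setminus c}$. Write $\omega=\sum\omega_\beta$ accordingly. Each $\omega_\beta$ is fixed by $N$, so it is an $N$-equivariant linear map $A_\beta^*\to\bigwedge\bar W$.

The module $A_\beta^*$ is generated under $N$ by its lowest weight vector. Since $w_{\beta\setminus c}$ spans its weight space in $\bigwedge W$, the image of that vector under $\omega_\beta$ is the coefficient of $w_{\beta\setminus c}$ in $\omega$. This coefficient is $\pm\bar w_{\nu/\beta}$ if $\beta\subseteq\nu$ and $|\beta|=n-d$, and it is zero otherwise. In the second case $\omega_\beta=0$. In the first case
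\[
\omega_\beta\in A_\beta\otimes\operatorname{span}(N\cdot\bar w_{\nu/\beta}),
\]
which lies in the $(G\times G)$-submodule generated by $w_{\beta\setminus c}\otimes\bar w_{\nu/\beta}$, and hence in $K$. Thus $\omega\in K$, as required.
\end{proof}

\subsection{The algorithm}
A decision problem lies in RP if some randomized polynomial time algorithm rejects every negative instance and accepts every positive instance with probability at least $\frac12$. The following stability lemma lets us handle partitions with exponentially large parts.

\begin{lemma}\label{lemma-shrink}
Let $d\geq1$, and suppose that $\lambda_i-\lambda_{i+1}>d$ and $\nu_i-\nu_{i+1}>d$. Then deleting a column of height $i$ from both $\lambda$ and $\nu$ does not change $g_{\lambda\mu(d)\nu}$. (If the new size is at most $d$, the new coefficient is taken to be zero.)
\end{lemma}
\begin{proof}
By Proposition~\ref{prop-sum}, $g_{\lambda\mu(d)\nu}$ is the alternating sum
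\begin{equation}\label{eq-alt}
\sum_{j=0}^d(-1)^{d-j}\sum_{\beta\vdash n-j}\langle s_{\lambda/\beta},s_{\nu'/\beta'}\rangle,
\end{equation}
where $\beta\subseteq\lambda\cap\nu$. This sum is zero if $d\geq n\geq1$. Every $\beta$ that occurs satisfies $\beta_i\geq\lambda_i-d>\lambda_{i+1}\geq\beta_{i+1}$, so deleting a column of height $i$ from $\beta$ gives a bijection between the old and new terms. In both $\lambda/\beta$ and $\nu/\beta$, the first $i$ rows share no column with the remaining rows, either before or after the deletion. Hence the skew Schur functions are unchanged.
\end{proof}

\begin{thm}\label{thm-main}
Deciding whether $g_{\lambda\mu\nu}>0$, where $\mu$ is a hook and $\lambda$ and $\nu$ are arbitrary, is in $\mathrm{RP}$. This holds whether the parts of the partitions are written in unary or in binary.
\end{thm}
\begin{proof}
Let $\mu=\mu(d)$, and let $\ell$ be the larger of the numbers of parts of $\lambda$ and $\nu$. We first reduce to the case in which $n$ is polynomial in $\ell$.

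If $d=0$, then the coefficient is positive exactly when $\lambda=\nu$. If $d\geq\ell^2$, then it is zero, since a constituent of $V_\lambda\otimes V_\nu$ has at most $\ell^2$ rows. It is also zero if $|\lambda_i-\nu_i|>d$ for some $i$, by \eqref{eq-alt}.

In the remaining case, apply Lemma~\ref{lemma-shrink} as many times as possible for each $i$. All the deletions for a given $i$ can be carried out at once by subtraction. Afterward, for each $i$, one of $\lambda_i-\lambda_{i+1}$ and $\nu_i-\nu_{i+1}$ is at most $d$, so both are at most $3d$. Thus $n\leq3d\ell^2<3\ell^4$. If now $d\geq n$, we reject.

Otherwise, for each of the $n$ boxes $c$ of $\nu$, give the indeterminates in $D_c$ independent uniformly random values in $\{1,\dots,4n\}$. Compute the resulting polynomial in $y$ by evaluating $n$ integer determinants and interpolating. Accept if the coefficient of $y^d$ is nonzero for some $c$. This takes polynomial time.

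By Theorem~\ref{thm-det}, the algorithm never accepts when $g_{\lambda\mu\nu}=0$. When $g_{\lambda\mu\nu}>0$, the coefficient of $y^d$ in some $D_c$ is a nonzero polynomial of degree $2(n-1)$. By the Schwartz-Zippel lemma \cite{Schwartz}, it vanishes at the chosen point with probability less than $\frac12$.
\end{proof}

\begin{rmk}
The only use of randomness is to test whether explicit polynomials vanish identically. In particular, the problem is in P if some language decidable in time $2^{O(t)}$ on inputs of length $t$ requires circuits of size $2^{\Omega(t)}$, by \cite{IW}. Removing the randomness unconditionally remains open.
\end{rmk}

\end{document}
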